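\documentclass[autoref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\newcommand{\csp}{\textsc{BinCSP}}
\newcommand{\XNLP}{\mathrm{XNLP}}
\newcommand{\XALP}{\mathrm{XALP}}
\newcommand{\XSLP}{\mathrm{XSLP}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\lw}{\mathrm{lw}}
\newcommand{\inn}{\operatorname{int}}

\title{Memory Requirements of Binary CSP: A Classification of All Minor-Monotone Parameters}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Memory Requirements of Binary CSP}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{Constraint satisfaction, space complexity, XNLP, XALP, graph minors}

\begin{document}
\maketitle

\begin{abstract}
We determine which kind of dynamic programming \textsc{Binary CSP} calls for under every parameter $p$ of the constraint graph that is monotone under taking minors. The answer depends only on the planar graphs on which $p$ is bounded.
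\begin{itemize}
\item If for some $r$ the parameter is unbounded on grids with $r$ rows, then the problem can be solved in slice-wise polynomial time and in space bounded by a polynomial of fixed degree. For every other parameter it is $\XNLP$-hard, so the conjecture of Pilipczuk and Wrochna rules out such an algorithm.
\item If for some $r$ the parameter is unbounded on $r$-outerplanar graphs, then the same bounds hold apart from calls to directed reachability. For every other parameter the problem is $\XALP$-complete or para-NP-hard.
\item On a minor-closed class of bounded treewidth, instances with domains of size $d$ can be solved in polynomial time with tables of size $d^a$. Here $a$ is the largest order of a tree whose Cartesian products with all paths belong to the class. Under the same conjecture, this exponent is optimal up to a constant factor, for every class.
\end{itemize}
The algorithms rest on a decomposition procedure for graphs of bounded treewidth. We show that, when run with a threshold depending only on $r$, it can fail only on graphs that contain a prescribed $r$-outerplanar graph as a minor.
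\end{abstract}

\section{Introduction}

An instance of \textsc{Binary CSP} ($\csp$) consists of a graph $G$, called the \emph{Gaifman graph}, a finite domain for every vertex, and a set of allowed pairs of values for every edge. One asks for a choice of values that is allowed on all edges. Throughout, $n$ is the size of the instance and $d$ is the largest size of a domain.

If $G$ has treewidth $k$, then dynamic programming solves the problem in time $n^{\Oh(k)}$~\cite{Freuder}, using tables with about $d^k$ entries. If $G$ has treedepth $k$, then branching achieves the same running time with no tables at all. This difference is reflected in complexity classes. The problem is $\XNLP$-complete when parameterized by pathwidth~\cite{BGNS} and $\XALP$-complete when parameterized by treewidth~\cite{BGJPP}. Bodlaender, Groenland, and Pilipczuk~\cite{BGP} introduced the class $\XSLP$ for treedepth, located the vertex cover number and several modulator parameters in the W-hierarchy, and proposed $\csp$ as a yardstick for comparing graph parameters.

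These results treat one parameter at a time. We ask for the general rule: for which parameters can large tables be avoided, and for which must they be arranged along a tree? We answer this for all \emph{minor-monotone} parameters, that is, functions $p$ from graphs to $\mathbb N$ with $p(H)\leq p(G)$ whenever $H$ is a minor of $G$.

\subparagraph*{The classification.}
Write $\csp/p$ for $\csp$ parameterized by $p(G)$. Call this problem \emph{frugal} if there is a constant $C$ such that, for every $k$, instances with $p(G)\leq k$ can be solved simultaneously in polynomial time and in space $\Oh(n^C)$. The algorithm, the degree of its running time, and the hidden constants may depend on $k$. Since $p$ need not be computable, we also allow fpt-reductions to be non-uniform in $k$. Our lower bounds use the following conjecture.

\begin{conjecture}\label{conj}
$\csp$ parameterized by pathwidth is not frugal.
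\end{conjecture}

This is the non-uniform version of the Slice-wise Polynomial Space Conjecture of Pilipczuk and Wrochna~\cite{PW}, see also~\cite{BGNS}. We also refer to the following statement about the basic problem of linear dynamic programming.
\begin{itemize}
\item[(R)] For every $\varepsilon>0$, reachability in directed graphs with $N$ vertices can be decided in polynomial time and space $\Oh(N^\varepsilon)$.
\end{itemize}
Statement (R) is open; the known bound is $N/2^{\Theta(\sqrt{\log N})}$~\cite{BBRS}. We use it only to express that reachability is the sole obstacle to frugality.

\begin{theorem}\label{thm:main}
Every minor-monotone parameter $p$ satisfies exactly one of the following.
\begin{enumerate}[(1)]
\item For some $r$, $p$ is unbounded on grids with $r$ rows. Then $\csp/p$ is frugal.
\item For every $r$, $p$ is bounded on grids with $r$ rows, but for some $r$ it is unbounded on $r$-outerplanar graphs. Then $\csp/p$ is $\XNLP$-hard, and it is frugal if (R) holds.
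\item For every $r$, $p$ is bounded on $r$-outerplanar graphs, but it is unbounded on planar graphs. Then $\csp/p$ is $\XALP$-complete.
\item $p$ is bounded on planar graphs. Then $\csp/p$ is para-NP-hard.
\end{enumerate}
\end{theorem}

The hardness statements are the easy part. The content of the theorem is that they describe the \emph{only} sources of hardness. Table~\ref{tab} lists examples.

\begin{table}[htb]
\centering
\begin{tabular}{c|p{7.4cm}|p{4cm}}
Case & Examples & Binary CSP\\\hline
(1) & vertex cover, feedback vertex set, treedepth, largest treedepth of a block, modulator or elimination distance to treewidth $t$ for fixed $t$ & frugal\\
(2) & pathwidth, largest pathwidth of a block & $\XNLP$-hard, frugal if (R)\\
(3) & treewidth, branchwidth & $\XALP$-complete\\
(4) & genus, Hadwiger number & para-NP-hard
\end{tabular}
\caption{Some parameters and their places in Theorem~\ref{thm:main}.}\label{tab}
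\end{table}

\subparagraph*{The memory exponent of a class.}
Case (1) follows from a quantitative result. For a tree $T$, the \emph{$T$-ladder of length $\ell$} is the Cartesian product $T\,\square\,P_\ell$. It has a \emph{row}, which is a path on $\ell$ vertices, for every vertex of $T$, and each of its $\ell$ \emph{columns} induces a copy of $T$. The \emph{ladder width} $\lw(\Cc)$ of a minor-closed class $\Cc$ is the largest order of a tree $T$ such that $\Cc$ contains all $T$-ladders, or $0$ if there is no such tree. It is finite if $\Cc$ has bounded treewidth, but it can be far smaller than the treewidth.

\begin{theorem}\label{thm:exponent}
Let $\Cc$ range over minor-closed classes of bounded treewidth.
\begin{enumerate}[(a)]
\item On every $\Cc$, $\csp$ can be solved in polynomial time and space $\Oh(d^{\lw(\Cc)}|V(G)|^2+\log n)$.
\item Assume Conjecture~\ref{conj}. For every $C$ there is $\sigma>0$ such that on no $\Cc$ with $\lw(\Cc)\geq1$ can $\csp$ be solved in polynomial time and space $\Oh(d^{\sigma\lw(\Cc)}|V(G)|^C)$.
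\item Suppose an algorithm as in (b) exists for some $\sigma>0$, some $C$, and some $\Cc$ with $\lw(\Cc)\geq 1$. Then satisfiability of CNF formulas of length $N$, given with a path decomposition of the primal graph of width $s$, can be decided in time $2^{\Oh(s)}N^{\Oh(1)}$ and space $2^{\sigma s}N^{\Oh(1)}$.
\end{enumerate}
\end{theorem}

By (c), lowering the exponent in (a) for even one class would exponentially reduce the memory used by dynamic programming for satisfiability.

\subparagraph*{Excluding an $r$-outerplanar minor.}
Case (2) follows from the next theorem. Its point is that $c$ depends on the number of layers of $H$ and not on the size of $H$.

\begin{theorem}\label{thm:outer}
For every $r$ there is $c$ such that, for every $r$-outerplanar graph $H$, $\csp$ on $H$-minor-free graphs can be solved in polynomial time and space $\Oh(d^c|V(G)|^2+\log n)$, not counting the resources of a subroutine for directed reachability. The subroutine is called on graphs of polynomial size that are presented by an adjacency procedure, and the calls are nested to bounded depth.
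\end{theorem}

\subparagraph*{Comparison to earlier work.}
Grohe~\cite{Grohe} and Marx~\cite{Marx} studied how the Gaifman graph governs the running time of constraint satisfaction. Chen and M\"uller~\cite{CM} separated bounded treedepth, pathwidth, and treewidth in terms of parameterized logarithmic space. Lampis and Vasilakis~\cite{LV} recently related $\XNLP$ to the running time of dynamic programming. Combining branching with small tables is an old idea~\cite{Darwiche,DM}, and trade-offs between time and space appear in~\cite{ACLPT,PW}. We are not aware of an earlier classification of parameters by memory.

The closest structural result is due to Rambaud~\cite{Rambaud}. He proved that a class excludes a $T$-ladder as a minor for every $k$-vertex tree $T$ exactly when it has bounded \emph{$k$-treedepth}. Our use of ladders comes from his work, and Theorem~\ref{thm:exponent}(a) could also be approached through his decompositions. We give a different argument, because we need it to handle excluded $r$-outerplanar minors too. That part is, to our knowledge, new. We use well-linked sets of edges in the style of Korhonen~\cite{Korhonen}, and a three-branch argument modelled on that of Parsons~\cite{Parsons} for searching trees.

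Section~\ref{sec:dec} describes the decomposition and Section~\ref{sec:minors} analyses its obstructions. The algorithms are in Section~\ref{sec:alg}. The lower bounds and the proof of Theorem~\ref{thm:main} are in Section~\ref{sec:hard}.

\section{Preliminaries}

Space is measured in bits and does not include the read-only input.

\subparagraph*{Graphs and minors.}
A graph is \emph{$r$-outerplanar} if it has a plane drawing that becomes empty after deleting the vertices on the outer face $r$ times. The vertices deleted in round $i$ form \emph{layer}~$i$. A minor-closed class has bounded treewidth if and only if it omits a planar graph~\cite{RS5}.

A \emph{separation} of $J$ is a pair $(A,B)$ of edge-disjoint subgraphs with union $J$. Its \emph{order} is $|V(A)\cap V(B)|$. A \emph{tangle of order $\theta$} is a set of separations of order less than $\theta$ with three properties: it contains $(A,B)$ or $(B,A)$ for each such separation; no three of its members have first sides with union $J$; and no first side contains all vertices.

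\begin{theorem}[Marx, Seymour, and Wollan~\cite{MSW}]\label{thm:msw}
For all $1\leq k\leq g$ there is $\theta$ with the following property. Let $\mathcal T$ be a tangle of order at least $\theta$ in a graph $J$. Let $U$ be a set of $k$ vertices such that no $(A,B)\in\mathcal T$ of order less than $k$ has $U\subseteq V(A)$. Then $J$ has a minor model of the $g\times g$ grid in which the branch sets of the first $k$ vertices of the first column each contain a vertex of $U$.
\end{theorem}

\subparagraph*{Boundaries.}
Until the end of Section~\ref{sec:alg}, $G=(V,E)$ is a graph without isolated vertices and of treewidth at most a constant $w$. We put $W=3(w+1)$. Isolated vertices do not matter for $\csp$, unless they have empty domains.

For $F\subseteq E$, let $V(F)$ be the set of ends of edges of $F$. The \emph{boundary} of $F$ is $\partial F=V(F)\cap V(E\setminus F)$, and its \emph{interior} is $\inn F=V(F)\setminus\partial F$. For $Z\subseteq V$ put $\lambda_Z(F)=|\partial F\setminus Z|$, and let $\lambda=\lambda_\emptyset$. These functions are symmetric and submodular, so
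\begin{align}
\lambda_Z(F)+\lambda_Z(F')&\geq\lambda_Z(F\cup F')+\lambda_Z(F\cap F'),\label{sub}\\
\lambda_Z(F)+\lambda_Z(F')&\geq\lambda_Z(F\setminus F')+\lambda_Z(F'\setminus F).\label{posi}
\end{align}
Disjoint paths are always vertex-disjoint. We use Menger's theorem in the following form. If $A,A'\subseteq E$ are disjoint and $\lambda_Z(F)\geq R$ whenever $A\subseteq F\subseteq E\setminus A'$, then $G-Z$ has $R$ disjoint paths from $\partial A$ to $\partial A'$ that use no edge of $A\cup A'$.

\subparagraph*{Well-linked sets.}
A nonempty set $F\subseteq E$ is \emph{well-linked} if $\max(\lambda(F_1),\lambda(F_2))\geq\lambda(F)$ for every bipartition $(F_1,F_2)$ of $F$. Single edges and $E$ itself are well-linked.

An \emph{$F$-path} has its edges in $F$, its ends in $\partial F$, and its other vertices in $\inn F$. For disjoint $A_1,A_2\subseteq\partial F$, let $\kappa_F(A_1,A_2)$ be the least number of vertices of $\inn F$ that meet all $F$-paths from $A_1$ to $A_2$; it is infinite if an edge of $F$ joins the two sets. If $\Pp$ is a family of disjoint sets of edges, called \emph{parts}, then a \emph{$\Pp$-set} is a union of parts. The next lemma collects standard facts.

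\begin{lemma}\label{lem:wl}
The following hold.
\begin{enumerate}[(a)]
\item $F$ is well-linked if and only if $\kappa_F(A_1,A_2)\geq\min(|A_1|,|A_2|)$ for all disjoint $A_1,A_2\subseteq\partial F$. In that case any two vertices of $\partial F$ are joined by an $F$-path.
\item If $F$ is well-linked, then $\lambda(F)\leq W$.
\item If $Y$ is well-linked and $Z\cap\inn Y=\emptyset$, then every $F\subseteq E$ satisfies $\lambda_Z(F\cup Y)\leq\lambda_Z(F)$ or $\lambda_Z(F\setminus Y)\leq\lambda_Z(F)$.
\item If all parts of $\Pp$ are well-linked, then every $\Pp$-set $F$ can be \emph{split} into at most $2^{\lambda(F)}$ disjoint well-linked $\Pp$-sets. For bounded $\lambda(F)$ this takes polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given a bipartition $(F_1,F_2)$, let $A_i=\partial F\setminus V(F_{3-i})$ and $I=V(F_1)\cap V(F_2)\cap\inn F$. Then $\lambda(F_i)=\lambda(F)-|A_{3-i}|+|I|$ and $|I|\geq\kappa_F(A_1,A_2)$. So the condition is sufficient. Conversely, suppose $I$ meets all $F$-paths from $A_1$ to $A_2$ and is smaller than both sets. Let $F_1$ consist of the edges of all walks in $F$ that start in $A_1$ and have their inner vertices in $\inn F\setminus I$, and let $F_2=F\setminus F_1$. Then $\partial F_i\subseteq I\cup(\partial F\setminus A_{3-i})$, so $F$ is not well-linked.

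(b) Some bag $S$ of a tree decomposition leaves at most half of $\partial F$ in each component of $G-S$. Divide the components into two groups, each containing at most two thirds of $\partial F$. This gives a bipartition of $F$ with $\lambda(F_i)\leq\frac23\lambda(F)+w+1$ for both $i$.

(c) One of the sets $Y'\in\{Y\cap F,\,Y\setminus F\}$ has $\lambda(Y')\geq\lambda(Y)$. As $\partial Y'\cap Z\subseteq\partial Y\cap Z$, also $\lambda_Z(Y')\geq\lambda_Z(Y)$. Apply \eqref{sub} or \eqref{posi}, respectively.

(d) Suppose $F$ has a bipartition with $\lambda(F_1),\lambda(F_2)<\lambda(F)$. By (a), one can be found by computing minimum cuts. Let $Y$ be a part that meets both sides, say with $\lambda(Y\cap F_1)\geq\lambda(Y)$. By \eqref{sub} and \eqref{posi}, passing to $(F_1\cup Y,F_2\setminus Y)$ increases neither value. So we may assume that both sides are $\Pp$-sets, and use induction on $\lambda(F)$.
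\end{proof}

\subparagraph*{Binary trees.}
The \emph{binary tree of height $\ell$} has as nodes the words over $\{0,1\}$ of length at most $\ell$. A \emph{subtree of height $\ell$} of a larger binary tree is the image of a map that sends $u0$ and $u1$ to incomparable descendants of the image of $u$, for every inner node $u$.

If the nodes of a sufficiently high binary tree are colored with boundedly many colors, then there is a monochromatic subtree of any prescribed height. Indeed, for each color take the largest number of levels of a subtree of that color. By induction, these numbers sum to at least the number of levels of the whole tree.

\begin{lemma}\label{lem:sunflower}
Assign a set $S_u$ of size at most $W$ to each node $u$ of a binary tree that is sufficiently high in terms of $W$ and $\ell$. Then there are a set $Z$ and a subtree of height $\ell$ in which $S_u\cap S_v=Z$ whenever $u$ is a strict ancestor of $v$.
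\end{lemma}

\begin{proof}
Use induction on $W$; the case $W=0$ is trivial. Let $\ell'$ be a sufficient height for $W-1$. If one element belongs to all sets of a subtree of height $\ell'$, remove it and apply induction.

Otherwise we obtain $Z=\emptyset$ as follows. Select the root $u$. Color every other node $v$ by an element of $S_u\cap S_v$, or blank if there is none. Below each child of $u$ there is a very high monochromatic subtree, and it must be blank. Repeat in both of these subtrees.
\end{proof}

\section{Cores, strips, and thick trees}\label{sec:dec}

In this section we fix a constant $c\geq0$. We describe a procedure that either decomposes $G$ or exhibits a specific obstruction. All its arbitrary choices are made by a fixed rule.

\subsection{The decomposition procedure}

A \emph{piece} is a pair $(D,\Pp)$, where $D$ is well-linked and $\Pp$ is a partition of $D$ into well-linked parts. In the algorithm, the values on $\partial D$ will be fixed and each part will act as a single constraint. Every well-linked $\Pp$-set, with the parts it contains, is again a piece.

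A \emph{candidate} of $(D,\Pp)$ is a well-linked $\Pp$-set $X$ that has at least two parts and satisfies $\lambda_{\partial D}(X)\leq c$. A \emph{core} is an inclusion-minimal candidate. If $D$ has at least two parts, then it is a candidate, so a core exists. To \emph{contract} the piece, we repeatedly take a core and merge its parts into one, until $D$ is a single part. Each core met in this process is viewed as a piece, with the partition it has just before the merge.

\begin{lemma}\label{lem:core}
A core can be found in polynomial time and space $\Oh(|V|^2)$.
\end{lemma}

\begin{proof}
It suffices to find, in a given candidate $X$, a smaller candidate $Y$ if there is one. Try all possibilities for $U=\partial Y$, which has at most $W$ vertices. Group the parts of $X$ into \emph{clusters} by the transitive closure of sharing a vertex outside $U$. Then $Y$ is a union of clusters $Q$, and $\kappa_Y(A_1,A_2)$ is the sum of the numbers $\kappa_Q(A_1\cap V(Q),A_2\cap V(Q))$.

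For each of the at most $3^W$ pairs $(A_1,A_2)$, keep $W$ clusters of $Y$ with a positive contribution, or all of them if there are fewer. Also keep a cluster of $Y$ incident with each vertex of $U$, and enough clusters to have two parts. The union of the kept clusters has boundary $U$, and it is a candidate by Lemma~\ref{lem:wl}(a). So it is enough to test unions of boundedly many clusters.
\end{proof}

We now define, by induction on $h$, when a piece is \emph{$h$-light}. A piece that is not $h$-light is \emph{$h$-heavy}. A piece is $0$-light if it has one part. To decide whether a piece is $(h+1)$-light, contract it and analyse each of its cores $(X,\Qq)$ as follows.

We maintain a family $\Yy$ of disjoint $h$-heavy well-linked $\Qq$-sets, initially empty. Group the parts outside $\bigcup\Yy$ into \emph{links} by the transitive closure of sharing a vertex of $\inn X$. For a link $L$, let $N(L)$ be the set of members of $\Yy$ that share a vertex of $\inn X$ with $L$. Let $\Gamma$ be the graph on $\Yy$ in which two members are adjacent if they share a vertex of $\inn X$ or lie in a common set $N(L)$. Repeat the following steps.
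\begin{enumerate}
\item If $\Gamma$ has a vertex of degree at least three, then \emph{fail}.
\item For every clique $K$ of $\Gamma$, including the empty one, let $L_K$ be the union of the links $L$ with $N(L)=K$. We have $|K|\leq3$ and $\partial L_K\subseteq\partial X\cup\bigcup_{Y\in K}\partial Y$, so $\lambda(L_K)\leq4W$. Split every $L_K$ by Lemma~\ref{lem:wl}(d). If all resulting sets are $h$-light, then \emph{succeed}.
\item Otherwise, let $Y$ be one of the resulting $h$-heavy sets. Remove one part from $Y$ and split the remainder, whose boundary has size at most $2W$. If an $h$-heavy set appears, replace $Y$ by it and do the same again. When none appears, add $Y$ to $\Yy$ and return to Step~1.
\end{enumerate}
The piece is $(h+1)$-light if the analysis succeeds for all its cores. In particular, a piece with one part is $h$-light for every $h$.

There are at most $|E|=\Oh(|V|)$ cores, and $\Yy$ grows at most $|E|$ times for each. Hence, for fixed $w$, $c$, and $h$, the procedure runs in polynomial time and space $\Oh(|V|^2)$.

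\subsection{Success gives strips}\label{sec:success}

\begin{definition}
A \emph{strip of length $m$} is a sequence $H_0,\ldots,H_m$ of edge-disjoint subgraphs of $G$ with the following properties.
\begin{itemize}
\item $H_i$ and $H_j$ are vertex-disjoint if $|i-j|\geq2$.
\item For $1\leq t\leq m$, the set $S_t=V(H_{t-1})\cap V(H_t)$ has at most $W$ vertices and is contained in one component $C_t$ of $H_t$, called a \emph{rung}.
\end{itemize}
The strip is \emph{$R$-wide} if its union contains $R$ disjoint paths from $S_1$ to $S_m$.
\end{definition}

Suppose that the analysis of a core $X$ succeeds. Then every $Y\in\Yy$ and every $L_K$ has been partitioned into boundedly many $h$-light well-linked sets. We call these sets \emph{blocks}.

Every component of $\Gamma$ is a path or a cycle. In a component, choose a member $Y^*$ whose removal leaves a possibly empty path $Y_0,\ldots,Y_m$, and put $Z=\partial X\cup\partial Y^*$. Let $E_t$ be the union of $Y_t$ and of the sets $L_K$ for which $K\setminus\{Y^*\}$ is $\{Y_t\}$ or $\{Y_t,Y_{t+1}\}$. Each $E_t$ consists of boundedly many blocks.

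Let $H_t$ be the graph formed by $E_t$, with the vertices of $Z$ deleted. Distinct links share no vertex of $\inn X$. So, by the definition of $\Gamma$, only consecutive graphs $H_t$ meet, and $S_t\subseteq\partial Y_t$. The set $Z$ avoids $\inn Y_t$. By Lemma~\ref{lem:wl}(a,b), the sequence $H_0,\ldots,H_m$ is therefore a strip. We also record that
\begin{itemize}
\item $\partial L_\emptyset\subseteq\partial X$;
\item the boundaries of $Y^*$, of $L_{\{Y^*\}}$, and of $E_0\cup\dots\cup E_m$ are contained in $Z$; and
\item the boundary of the union of these three sets is contained in $\partial X$.
\end{itemize}

\subsection{Failure gives a thick tree}

Suppose that $(D,\Pp)$ is $(h+1)$-heavy. Then for some core $X$, a member $Y$ of $\Yy$ has three neighbors $Y_1,Y_2,Y_3$ in $\Gamma$. We call these three $h$-heavy pieces the \emph{successors} of $(D,\Pp)$.

\begin{lemma}\label{lem:reroute}
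Let $D'\supseteq D$ be well-linked and let $x,y\in\partial D'$ be distinct. Then some $D'$-path from $x$ to $y$ uses no edge of one of the successors of $(D,\Pp)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:wl}(a) to $Y$ and to the parts in the links. We see that any two of the sets $\partial Y_i$ are joined by a walk that has all its vertices in $\inn X$ and no edge in $Y_1\cup Y_2\cup Y_3$.

Take any $D'$-path $P$ from $x$ to $y$. We may assume that it has an edge in $Y_1\cup Y_2\cup Y_3$. Let the first such edge lie in $Y_i$ and start at $x'$, and let the last one lie in $Y_j$ and end at $y'$. Then $x'\in\partial Y_i$ and $y'\in\partial Y_j$.

If $i=j$, replace the portion of $P$ between $x'$ and $y'$ by a $Y_i$-path. Otherwise replace it by a $Y_i$-path, the walk described above, and a $Y_j$-path, any of which may be trivial. All new vertices lie in $\inn X\subseteq\inn D'$. The resulting walk contains a $D'$-path from $x$ to $y$ that avoids the edges of $Y_l$ for $l\notin\{i,j\}$.
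\end{proof}

\begin{definition}
A \emph{thick tree of width $R$ and height $\ell$} consists of a set $Z\subseteq V$ and sets $D_u\subseteq E$, indexed by the nodes of the binary tree of height $\ell$ with root $\epsilon$, such that:
\begin{enumerate}[(T1)]
\item $D_{u0}$ and $D_{u1}$ are disjoint subsets of $D_u$, we have $\lambda(D_u)\leq W$, and $\partial D_u\cap\partial D_v=Z$ whenever $u$ is a strict ancestor of $v$;
\item for every inner node $u$, any two vertices of $\partial D_u$ are joined by a $D_u$-path with no edge in $D_{u0}\cup D_{u1}$;
\item $\lambda_Z(F)\geq R$ whenever $D_v\subseteq F\subseteq D_\epsilon$ for some node $v$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:thick}
For all $w$ and $\ell$ there is $h$ such that, if $E$ with its partition into single edges is $h$-heavy, then $G$ has a thick tree of width $c+1$ and height $\ell$.
\end{lemma}

\begin{proof}
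We first build a very high binary tree of heavy pieces, with $E$ at the root. Suppose $D_u$ has been defined. Starting from it, pass to a successor $W^2$ times, devoting one step to each pair $x,y\in\partial D_u$. In that step, use Lemma~\ref{lem:reroute} to choose a successor whose edges are avoided by some $D_u$-path from $x$ to $y$. Any remaining steps are arbitrary. Let $D_{u0}$ and $D_{u1}$ be two successors of the piece so reached. This ensures (T2), and each level of the tree consumes $W^2+1$ levels of heaviness.

Apply Lemma~\ref{lem:sunflower} to the boundaries, obtaining a set $Z$ and a subtree of height $\ell+1$. Let $o$ be its root. Keep only the half below one child of $o$, and rename the nodes of this half. It satisfies (T1) and (T2), and $Z\subseteq\partial D_o$.

It remains to prove (T3). Let $(X,\Qq)$ be the core in which the first step from $D_o$ was made. Later steps only restrict and coarsen partitions. Hence every kept set $D_v$ is a well-linked $\Qq$-set with at least two parts, and it is a proper subset of $X$.

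Fix $v$, and choose $F$ with $D_v\subseteq F\subseteq D_\epsilon$ and $\lambda(F)$ minimum. By Lemma~\ref{lem:wl}(c), we may assume that $F$ is a $\Qq$-set. We claim that $F$ is well-linked. Given a bipartition $(F_1,F_2)$, we may assume that $\lambda(F_1\cap D_v)\geq\lambda(D_v)$. Then \eqref{sub} and the choice of $F$ give
\[\lambda(F_1)\geq\lambda(F_1\cup D_v)\geq\lambda(F).\]
Since $X$ is a minimal candidate, $F$ is not a candidate. Thus $\lambda_Z(F)\geq\lambda_{\partial D_o}(F)\geq c+1$. Every set between $D_v$ and $D_\epsilon$ has $Z$ in its boundary, so $F$ also minimizes $\lambda_Z$ among these sets.
\end{proof}

\section{Minors in strips and thick trees}\label{sec:minors}

Thick trees contain wide strips. Let $u_0,\ldots,u_{m+1}$ be a downward path of nodes in a thick tree of width $R$. Let $H_t$ be the graph formed by $D_{u_t}\setminus D_{u_{t+1}}$, with $Z$ deleted. By (T1), only consecutive graphs $H_t$ meet, and $S_t=\partial D_{u_t}\setminus Z$. By (T2) the sequence is a strip, and by (T3) and Menger's theorem it is $R$-wide.

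\subsection{Ladders}

The paths in a strip may travel back and forth, so we first straighten them.

\begin{lemma}\label{lem:straight}
For all $W$ and $N\geq2$ there is $M$ with the following property. In every $R$-wide strip of length at least $M$, where $R\geq1$, there are indices $t_1<\dots<t_N$ and $R$ disjoint paths from $S_{t_1}$ to $S_{t_N}$ inside $H_{t_1}\cup\dots\cup H_{t_N-1}$ such that, for every $i<N$, each path makes all its visits to $S_{t_i}$ before any visit to $S_{t_{i+1}}$.
\end{lemma}

\begin{proof}
Take $R$ disjoint paths from $S_1$ to $S_m$. Suppose that together they contain at most $q$ vertices of each $S_t$; initially $q=W$. We find a sufficient length $M_q$ by induction on $q$. The case $q=0$ cannot occur, and we put $M_0=2$.

Let $t_i=1+(i-1)M_{q-1}$ and $M_q=t_N$. If the visits to the sets $S_{t_i}$ occur in the required order, trim each path to run from its last vertex in $S_{t_1}$ to its first vertex in $S_{t_N}$.

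Otherwise some path $P$ visits $S_{t_{i+1}}$ and later $S_{t_i}$. Stop every path at its first vertex in $S_{t_{i+1}}$. Then $P$ loses a vertex in each $S_t$ with $t_i\leq t<t_{i+1}$, and all paths still cross these sets. Apply induction to suitable subpaths in the strip $H_{t_i-1},\ldots,H_{t_{i+1}-1}$.
\end{proof}

\begin{lemma}\label{lem:ladder}
If an $R$-wide strip is sufficiently long in terms of $W$, $R$, and $\ell$, then its union has a $T$-ladder of length $\ell$ as a minor, for some tree $T$ on $R$ vertices.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:straight} with $N=3\ell R^R+1$. For $j\leq\ell R^R$, let the $j$th \emph{segment} of a path begin at its first vertex in $S_{t_{3j-2}}$ and end just before its first vertex in $S_{t_{3j+1}}$. The rungs $C_{t_{3j-1}}$ are pairwise disjoint. The $j$th of them meets every path, and does so only in the $j$th segment.

Hence the $j$th segments can be enlarged within this rung to $R$ disjoint connected sets whose adjacency graph is connected. Choose a spanning tree of that graph, with its vertices labelled by the paths. Some labelled tree $T$ is chosen for $\ell$ values of $j$. These give the columns of the ladder, and the paths give its rows.
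\end{proof}

\subsection{Graphs of bounded outerplanarity}

Let $\Theta_{\rho,\ell}$ be obtained from the grid with $\rho$ rows and $2^\ell$ columns by adding a binary tree of height $\ell$ and joining its leaves, from left to right, to the vertices of the top row.

\begin{lemma}\label{lem:universal}
Every $r$-outerplanar graph $H$ is a minor of $\Theta_{r+1,\ell}$ for some $\ell$.
\end{lemma}

\begin{proof}
Put a new vertex in the outer face, and regard it as layer $0$. Every vertex of layer $i\geq1$ shares a face with a vertex of layer $i-1$. In each face, join one vertex of the lowest layer to all other vertices of that face. We obtain a plane supergraph with a rooted spanning tree in which all vertices are at distance at most $r$ from the root.

Walk once around this tree, starting at the root. Create a column for each visit to a vertex, and for each end of a non-tree edge that is passed. The column is \emph{owned} by the vertex concerned. The columns owned by a vertex $x$ and its descendants form an interval $I_x$.

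Number the rows $0,\ldots,r$ from the bottom. If $x$ is at distance $i$ from the root, its branch set consists of the interval $I_x$ in row $i$, together with all vertices above row $i$ in the columns owned by $x$. These sets are disjoint and connected, and they realize all edges of the tree.

By planarity, the non-tree edges form a noncrossing matching on the top row. Every noncrossing matching is realized by disjoint paths in an ordered binary tree that has the matched points as its leaves. To see this, join the trees of two consecutive matchings by a new root. If a pair $a,b$ encloses a matching with tree $S$, use the tree $(a,(S,b))$. The resulting tree embeds as a subdivision in a complete binary tree, respecting the leaves and their order. The surplus columns of $\Theta_{r+1,\ell}$ can be contracted.
\end{proof}

In the next lemma it is essential that $R$ does not depend on $w$.

\begin{lemma}\label{lem:outer}
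For every $\rho$ there is $R$ such that, for all $w$ and $\ell$, a thick tree of width $R$ and sufficiently large height forces $\Theta_{\rho,\ell}$ as a minor of $G$.
\end{lemma}

\begin{proof}
Put $s=2\rho+1$ and $k=27s^2$. We will choose $g\geq k$ depending only on $\rho$. Let $\theta$ be given by Theorem~\ref{thm:msw}, and put $R=2\theta$. The plan is to cut $G$ into disjoint regions arranged in a binary tree, find a rooted grid in each, and connect the grids.

\emph{Regions.} Cut the thick tree into long strips as follows. Take the strip along a downward path $u_0,\ldots,u_{m+1}$ from the root. Call $u_{m+1}$ a \emph{junction}, start a new strip at each of its two children, and continue in this way. The junctions form a binary tree, which is as high as we wish.

In each strip apply Lemma~\ref{lem:straight} with $N=4R$. On each of the $R$ paths, mark the edge by which it first enters $S_{t_{2R+1}}$. Removing this edge leaves an upper and a lower \emph{half-path}. The ends of marked edges are \emph{ports}. Define
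\begin{itemize}
\item the \emph{upper half} of the strip as the union of the upper half-paths and all $H_t$ with $t<t_{2R}$;
\item the \emph{lower half} as the union of the lower half-paths and all $H_t$ with $t\geq t_{2R+2}$.
\end{itemize}
The upper half-paths do not reach $S_{t_{2R+1}}$, and the lower ones do not return to $S_{t_{2R}}$. So the two halves are vertex-disjoint. Each half contains $R$ disjoint rungs that meet all its half-paths. They are the rungs $C_{t_i}$ with $i=1,3,\ldots,2R-1$ and with $i=2R+2,2R+4,\ldots,4R$, respectively. Call these rungs \emph{selected}.

Consider a junction $x$ with two strips below it. Its \emph{region} $J_x$ is the union of the graph formed by $D_x\setminus(D_{x0}\cup D_{x1})$, with $Z$ deleted, and of three \emph{arms}. The arms are the lower half of the strip above $x$ and the upper halves of the two strips below $x$.

A strip meets the rest of $G-Z$ only in $\partial D_{u_0}\setminus Z$, which lies in its upper half, and in $\partial D_{u_{m+1}}\setminus Z$, which lies in its lower half. Therefore distinct regions are vertex-disjoint. The paths of the strip avoid these two sets, so the $3R$ half-paths in a region are pairwise disjoint. Regions of adjacent junctions are joined by a matching of $R$ marked edges.

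\begin{claim}\label{cl}
If $U\subseteq V(J_x)$ and $|U|<R/2$, then one component of $J_x-U$ contains all but at most $|U|$ of the $3R$ ports of $J_x$.
\end{claim}

\begin{claimproof}
Let $y_0$ be the node with index $t_{2R+2}$ in the strip above $x$. Let $y_1,y_2$ be the nodes with index $t_{2R}$ in the two strips below. Put $A_0=E\setminus D_{y_0}$, $A_1=D_{y_1}$, and $A_2=D_{y_2}$. Every edge of $G-Z$ outside these three sets belongs to $J_x$.

Consider a bipartition of $E$ that separates one $A_i$ from the other two. Its side disjoint from $A_0$ contains $A_1$ or $A_2$, so (T3) applies to it. By Menger's theorem, for each $i$ there are $R$ disjoint paths in $J_x$ from $\partial A_i$ to the other two boundaries. At least $R/2$ of them end in the same boundary $\partial A_j$. Each of these crosses all sets $S_t$ in between, and so meets every selected rung of arms $i$ and $j$.

In each arm, choose a selected rung disjoint from $U$. One of the $R/2$ paths above avoids $U$, so each chosen rung is connected in $J_x-U$ to another one. As there are only three, they lie in one component. That component contains the port of every half-path that avoids $U$.
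\end{claimproof}

\emph{Grids.} Let $\mathcal T$ consist of the separations $(A,B)$ of $J_x$ of order less than $\theta$ for which the number of ports in $A$ is at most the order. By Claim~\ref{cl}, $\mathcal T$ contains an orientation of every separation of order less than $\theta$. Three first sides together contain fewer than $3R$ ports. Hence $\mathcal T$ is a tangle, and every set of $k$ ports satisfies the hypothesis of Theorem~\ref{thm:msw}.

Choose $9s^2$ marked edges in each strip; we may assume that $R$ is at least this large. In each region, take a model of the $g\times g$ grid rooted at the $k$ chosen ports. Its first column orders these ports linearly.

We now discard some chosen edges. Process the regions one at a time. In each, retain at least a third of the current edges of each of its three strips, so that their ports occupy three disjoint intervals of the order. To do so, sweep along the order until a third of the ports of some strip have been seen, give the swept interval to that strip, and continue with the other strips. Each strip is affected twice, so it retains at least $s^2$ edges. By the Erd\H{o}s--Szekeres theorem, $s$ of them are ordered in the same way, or in opposite ways, in the two regions. Keep only these. In each region, label the ports of each interval $-\rho,\ldots,\rho$ in order. Then every kept edge joins ports whose labels have the same absolute value, and within a strip either all signs are preserved or all are reversed.

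\emph{Connecting the grids.} Take regions forming a binary tree of height $\ell$. We use two patterns, both of which can be drawn in a disc with the ports on its boundary in the given order.
\begin{itemize}
\item At an inner node, join the three ports labelled $0$ to a central vertex. For $1\leq j\leq\rho$, join port $j$ of each interval to port $-j$ of the cyclically next interval.
\item At a leaf, use only the interval leading to the parent. Attach a path $v_1,\ldots,v_\rho$ to port $0$, and join $v_j$ to ports $j$ and $-j$.
\end{itemize}
A graph drawn in a disc is a minor of every sufficiently large grid, with its boundary vertices rooted in order in the first column; one follows the drawing along a fine enough grid. The number of patterns and of placements of their ports among the $k$ roots is bounded in terms of $\rho$. So one value of $g$, depending only on $\rho$, serves for all of them.

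Realize the patterns in the grids and add the kept edges. The ports labelled $0$ give a binary tree of height $\ell$. For each $j\geq1$, the ports labelled $\pm j$ give a path that goes around this tree and visits $v_j$ at every leaf. All $\rho$ paths visit the leaves in the same order, and in this order the leaves below any node are consecutive. A reversal of signs in a strip merely mirrors the order below it. Thus we have a minor model of $\Theta_{\rho,\ell}$.
\end{proof}

\section{Space-efficient algorithms}\label{sec:alg}

For $F\subseteq E$, call an assignment of values to $\partial F$ \emph{feasible for $F$} if it extends to $V(F)$ so that all constraints in $F$ hold. Suppose $F$ is partitioned into several sets. Then an assignment is feasible for $F$ exactly when it extends to their boundaries so as to be feasible for each of them.

\begin{lemma}\label{lem:eval}
Fix $w$, $c$, and $h$, and suppose that $E$ with its partition into single edges is $h$-light. Then $\csp$ on $G$ can be solved within the bounds stated in Theorem~\ref{thm:outer}. If in addition $G$ has no $(c+1)$-wide strip of length $M$, for a constant $M\geq2$, then no reachability subroutine is needed.
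\end{lemma}

\begin{proof}
We describe a recursive procedure. It receives an $h$-light piece $(D,\Pp)$ and an assignment $\eta$ to $\partial D$, and decides whether $\eta$ is feasible for $D$. We maintain the following invariant: for each part, the feasibility of any assignment that agrees with $\eta$ can be looked up. Initially the parts are edges, and their constraints are in the input. If $D$ has one part, then one lookup suffices.

Otherwise, contract the piece. Before merging a core $X$, compute and store the feasibility of all assignments to $\partial X$ that agree with $\eta$. This table has at most $d^c$ bits, because $\lambda_{\partial D}(X)\leq c$. There are $\Oh(|V|)$ tables, and the last one gives the answer.

To compute one entry, use the blocks of $X$ from Section~\ref{sec:success}. They are $(h-1)$-light, so we can test them recursively. The invariant is preserved, since every vertex of $\partial D$ that is incident with a block lies on its boundary. We can also test any union of boundedly many blocks, by enumerating the assignments to their boundaries. This takes polynomially many recursive calls and $\Oh(\log n)$ additional bits.

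Once $\partial X$ is assigned, $L_\emptyset$ and the components of $\Gamma$ can be tested separately. For a component, enumerate the assignments to $\partial Y^*$, so that all of $Z$ is assigned, and test $Y^*$ and $L_{\{Y^*\}}$. It remains to test $E_0\cup\dots\cup E_m$.

Consider the layered directed graph whose $t$th layer consists of the assignments to $S_t$, where $S_0=S_{m+1}=\emptyset$. There is an arc from layer $t$ to layer $t+1$ if the two assignments, together with the one on $Z$, are feasible for $E_t$. The graph has $\Oh(|V|d^W)$ vertices, and we can test its arcs. The remaining question is whether the last layer is reachable from the first. This proves the first assertion, as the recursion has depth $h$.

Suppose now that there is no $(c+1)$-wide strip of length $M$. Let $i$ be a multiple of $M$ with $i+M\leq m$. By Menger's theorem, there is a set $F$ with $\lambda_Z(F)\leq c$ and
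\[E_0\cup\dots\cup E_i\ \subseteq\ F\ \subseteq\ E_0\cup\dots\cup E_{i+M-1}.\]
The set $Z$ avoids the interiors of the blocks of the strip. So by Lemma~\ref{lem:wl}(c) we may take $F$ to be a union of blocks, and we can find it by trying boundedly many possibilities.

We obtain a chain $\emptyset=F_0\subseteq\dots\subseteq F_q=E_0\cup\dots\cup E_m$ with $\lambda_Z(F_j)\leq c$, in which each difference $F_j\setminus F_{j-1}$ consists of boundedly many blocks. Compute the feasible assignments for $F_1,F_2,\ldots$ in turn, with the values on $Z$ fixed. This needs two tables of at most $d^c$ bits.

Each level of the recursion, including the decomposition procedure, uses space $\Oh(d^c|V|^2+\log n)$ and makes polynomially many calls to the next level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}(a)]
Put $c=\lw(\Cc)$. There are finitely many trees $T$ on $c+1$ vertices, so there is $\ell$ such that $\Cc$ contains no $T$-ladder of length $\ell$ for any of them. By Lemma~\ref{lem:ladder}, the $(c+1)$-wide strips in graphs of $\Cc$ have bounded length. Hence their thick trees of width $c+1$ have bounded height. By Lemma~\ref{lem:thick}, there is $h$ such that the edge set of every graph of $\Cc$ is $h$-light. Apply the second assertion of Lemma~\ref{lem:eval}.
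\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Let $R$ be given by Lemma~\ref{lem:outer} for $\rho=r+1$, and put $c=R-1$. Since $H$ is planar, $H$-minor-free graphs have bounded treewidth. By Lemmas~\ref{lem:universal} and~\ref{lem:outer}, their thick trees of width $R$ have bounded height. Apply Lemma~\ref{lem:thick} and the first assertion of Lemma~\ref{lem:eval}.
\end{proof}

\section{Hardness results and the classification}\label{sec:hard}

A ladder with $a$ rows can simulate a memory of about $a\log d$ bits, whatever its tree is.

\begin{lemma}\label{lem:sim}
Fix a tree $T$ on $a$ vertices. Let $\varphi$ be a CNF formula of length $N$, given with a path decomposition of its primal graph with bags of size at most $s$. There is an equivalent instance of $\csp$ on a $T$-ladder of length $\Oh(N)$, with domains of size at most $4\cdot2^{\lceil s/a\rceil}$. Membership in its domains and constraints can be tested in time $N^{\Oh(1)}$, with an absolute exponent.
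\end{lemma}

\begin{proof}
Assign the variables to $s$ one-bit registers so that variables sharing a bag get different registers. Scanning the decomposition turns $\varphi$ into a sequence of $\Oh(N)$ instructions that act on the registers and on a flag, which is initially $0$. There are three kinds of instruction:
\begin{itemize}
\item overwrite a given register with a guessed bit;
\item set the flag to $1$ if a given register has a given value, and otherwise leave it unchanged;
\item require the flag to be $1$, and reset it to $0$.
\end{itemize}
The first kind introduces a variable, and the other two check a clause. The sequence has a successful execution if and only if $\varphi$ is satisfiable.

Distribute the registers among the rows, with at most $\lceil s/a\rceil$ in each, and create one column per instruction. A value of a vertex records the registers of its row after the instruction, and the flag before and after it. Edges within a column require equal flag bits. Edges within a row pass on the flag and preserve all registers except an overwritten one. The rule for the flag involves at most one register, so it can be enforced in the domain of one vertex of the column. In the first column we require the earlier flag to be $0$. Satisfying assignments then correspond to successful executions.
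\end{proof}

Consider an instance of $\csp$ of pathwidth at most $k$. For fixed $k$, a path decomposition can be computed in linear time~\cite{Bodlaender}. Write the values in binary, and forbid unused codes and disallowed pairs by clauses. This gives an equivalent formula with
\begin{equation}\label{enc}
N\leq n^{\Oh(1)}\qquad\text{and}\qquad s\leq(k+1)\lceil\log_2 n\rceil,
\end{equation}
where the exponent does not depend on $k$.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}(b) and (c)]
Let $a=\lw(\Cc)\geq1$. Suppose $\csp$ on $\Cc$ can be solved in polynomial time and space $\Oh(d^{\sigma a}|V|^C)$. Apply Lemma~\ref{lem:sim} with a tree on $a$ vertices all of whose ladders lie in $\Cc$. Run the algorithm on the resulting instance, computing the bits of the instance on demand. This decides satisfiability in time $2^{\Oh(s)}N^{\Oh(1)}$ and space $\Oh(2^{\sigma s}N^{C'})$, where $C'$ depends only on $C$. This proves (c).

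Suppose that (b) fails for some $C$. Then for every $k$ there is a class with such an algorithm for $\sigma=1/(k+1)$. By \eqref{enc}, we can solve instances of pathwidth at most $k$ in polynomial time and space $\Oh(nN^{C'})$. The degree of this bound is independent of $k$, which contradicts Conjecture~\ref{conj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Grids with $r$ rows are $r$-outerplanar, so exactly one of the four conditions holds. The class $\Cc_k=\{G:p(G)\leq k\}$ is minor-closed. In cases (1)--(3) it omits a planar graph, and so it has bounded treewidth.

\emph{Case (1).} We may assume that $r\geq3$. A tree $T$ with at least $r^2$ vertices has a path on $r$ vertices or has $r$ leaves. In the first case, $T$-ladders contain all grids with $r$ rows. In the second case they have all $K_{1,r}$-ladders as minors. These again have all grids with $r$ rows as minors: use the rows of the leaves, and use the central vertex of each column to realize one vertical edge. Every $\Cc_k$ omits a grid with $r$ rows, so $\lw(\Cc_k)<r^2$ for all $k$. Frugality follows from Theorem~\ref{thm:exponent}(a).

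\emph{Case (2).} Combine \eqref{enc} with Lemma~\ref{lem:sim}, taking for $T$ a path on $k+1$ vertices. This reduces $\csp$ of pathwidth $k$ to $\csp$ on grids with $k+1$ rows and domains of size $\Oh(n)$. The former problem is $\XNLP$-hard~\cite{BGNS}, and $p$ is bounded on these grids, so $\csp/p$ is $\XNLP$-hard.

For the upper bound, there is one $r$ such that every $\Cc_k$ omits an $r$-outerplanar graph. So Theorem~\ref{thm:outer} applies with the same $c$ for all $k$. Under (R), choose $\varepsilon$ depending on $k$ so that each call to the subroutine uses space $\Oh(n)$. The calls are nested to bounded depth, so the total time is polynomial and the total space is $\Oh(n^{c+2})$.

\emph{Case (3).} The treewidth is bounded by a function of $p$, so the problem is in $\XALP$~\cite{BGJPP}. Bodlaender and Szil\'agyi~\cite{BS} proved that $\csp$ parameterized by outerplanarity is $\XALP$-complete. Since $p$ is bounded by a function of the outerplanarity, hardness follows.

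\emph{Case (4).} Some $\Cc_k$ contains all planar graphs, on which $3$-coloring is NP-hard.
\end{proof}

\section{Conclusion}

Among minor-monotone parameters, grids with boundedly many rows account for all need for large tables in $\csp$. Graphs of bounded outerplanarity account for all need to arrange such tables along a tree. The algorithms and the structural results are unconditional. The lower bounds on memory are not: we have neither proved nor refuted Conjecture~\ref{conj}. We end with some questions.
\begin{itemize}
\item In case (2) we prove $\XNLP$-hardness, but our upper bound uses (R). Does frugality for pathwidth already imply frugality for every parameter in this case?
\item The constant $c$ in Theorem~\ref{thm:outer} comes from a grid minor theorem. Can it be made linear in $r$?
\item Is there a similar classification for \textsc{List Coloring}, or for parameters that are monotone only under taking subgraphs?
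\end{itemize}

\end{document}
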